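# A short proof of cocycle conjugacy rigidity for free Bogoljubov flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keneda and Shlyakhtenko classified a family of free Bogoljubov actions of $\mathbb R$ on $L(\mathbb F_\infty)$ up to cocycle conjugacy. We give a short, self-contained proof based on the Murray–von Neumann $14\varepsilon$ inequality. The proof gives more: if two orthogonal representations of $\mathbb R$ each have two linearly independent fixed vectors, then their free Bogoljubov actions are cocycle conjugate if and only if they are conjugate.

## 1. Introduction

All Hilbert spaces are separable. An orthogonal representation $\pi$ of $\mathbb R$ on a real Hilbert space $H$ induces a *free Bogoljubov action* $\alpha$ on Voiculescu's algebra $\Phi(H)\cong L(\mathbb F_{\dim H})$. Two such actions $\alpha,\alpha'$ are *cocycle conjugate* if there are an isomorphism $\psi:\Phi(H')\to\Phi(H)$ and a strongly continuous family of unitaries $u_t\in\Phi(H)$ such that
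$$
\psi\circ\alpha'_t\circ\psi^{-1}=\operatorname{Ad}(u_t)\circ\alpha_t\qquad(t\in\mathbb R).\tag{1}
$$
They are *conjugate* if one can take $u_t=1$. It makes no difference below whether the cocycle identity is also imposed on $u$.

**Theorem 1** (Keneda–Shlyakhtenko [KS]). *Let $\pi_1,\pi_1'$ be mixing orthogonal representations of $\mathbb R$ with $\pi_1\otimes\pi_1\cong\pi_1$ and $\pi_1'\otimes\pi_1'\cong\pi_1'$. Let $\alpha,\alpha'$ be the free Bogoljubov actions of*
$$
\pi=(\mathbf 1\oplus\pi_1)^{\oplus\infty},\qquad \pi'=(\mathbf 1\oplus\pi_1')^{\oplus\infty}.
$$
*The following are equivalent:*

- *(i) $\alpha$ and $\alpha'$ are cocycle conjugate;*
- *(ii) $\pi^{\oplus\infty}$ and $(\pi')^{\oplus\infty}$ are orthogonally equivalent;*
- *(iii) $\pi_1$ and $\pi_1'$ have the same spectral measure class.*

### Previous work

The only earlier proof of Theorem 1 that I know is the one in [KS]. It works in the semifinite crossed product by $\mathbb R$ and combines five tools:

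- operator-valued semicircular systems;
- a solidity theorem of Krogager and Vaes [KV];
- a theorem of Houdayer and Ueda on amalgamated free products [HU];
- an adaptation of the intertwining criterion of Houdayer, Shlyakhtenko and Vaes [HSV];
- Voiculescu's description of compressed semicircular families.

There is a parallel result, with no mixing assumption, for states with nonamenable centralizer on free Araki–Woods factors [HSV, Theorem 5.1]. Isono recently extended it to $q$-Araki–Woods factors [I, Lemma 8.3]. These arguments use a malleable deformation and intertwining by bimodules in the continuous core.

### What is new

We give an elementary proof of the following stronger statement. Theorem 1 follows from it in a few lines.

**Theorem 2.** *Let $\pi,\pi'$ be orthogonal representations of $\mathbb R$ on $H,H'$, each with two linearly independent fixed vectors. Suppose that (1) holds for an isomorphism $\psi$ and an arbitrary family of unitaries $u_t$. Then there are a unitary $v\in\Phi(H)$ and scalars $\lambda_t\in\mathbb T$ such that*
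$$
u_t=\lambda_t\,v\,\alpha_t(v^*)\qquad(t\in\mathbb R).
$$
*In particular, $\operatorname{Ad}(v^*)\circ\psi$ conjugates $\alpha'$ to $\alpha$.*

Theorem 2 assumes nothing about mixing, tensor squares or infinite multiplicity. Its proof uses none of the five tools above and no crossed products.

The outline comes from Popa's work on cocycle rigidity [P1, P2, P3]: double the algebra, show that a small rotation preserves the class of the cocycle, and iterate. See especially [P3, §4], and see [H] for the rotation in the free Bogoljubov setting. In Popa's theorems the rigidity comes from property (T) or nonamenability in the acting group, which $\mathbb R$ cannot supply.

Our observation is that the perturbed action fixes two *free generators of the doubled algebra*. The Murray–von Neumann inequality for this pair controls the rotation directly, with no transversality or weak containment argument. It also shows that all the relevant fixed point algebras are factors. The intertwiners can therefore be taken unitary, and iterating amounts to multiplying them.

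## 2. Preliminaries

Let $\mathcal F(H)=\mathbb C\Omega\oplus\bigoplus_{k\ge1}H_{\mathbb C}^{\otimes k}$ be the full Fock space. For $h\in H$, let $\ell(h)\xi=h\otimes\xi$ and $r(h)\xi=\xi\otimes h$. The von Neumann algebra $\Phi(H)$ is generated by the operators $s(h)=\ell(h)+\ell(h)^*$. We use the following basic facts; see [VDN, §2.6].

**(F1)** The vacuum state $\tau$ is a faithful trace on $\Phi(H)$, and $x\mapsto x\Omega$ identifies $L^2(\Phi(H))$ with $\mathcal F(H)$. Right multiplication by $s(h)$ is $r(h)+r(h)^*$, since this operator commutes with $\Phi(H)$ and sends $\Omega$ to $h$.

**(F2)** An isometry $V:H\to K$ induces a trace-preserving embedding $\Phi(V):\Phi(H)\to\Phi(K)$ with $s(h)\mapsto s(Vh)$. On $L^2$ it acts by $\bigoplus_{k\ge 0} V_{\mathbb C}^{\otimes k}$. By definition, $\alpha_t=\Phi(\pi_t)$.

**(F3)** For an orthonormal basis $(e_i)$ of $H$, the $s(e_i)$ are free semicircular elements generating $\Phi(H)$.

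The semicircle law has no atoms, so each $W^*(s(e_i))$ is generated by a Haar unitary. Thus $\Phi(H)$ is generated by a free family of Haar unitaries. We call any such family a *free basis*. If $\pi$ has two linearly independent fixed vectors, we can choose $e_1,e_2$ fixed. Then $\Phi(H)$ has a free basis with two members fixed by $\alpha$.

Both of the following lemmas are classical, and we include their proofs. The first is due to Murray and von Neumann [MvN].

**Lemma 3.** *Let $a,b$ be distinct members of a free basis of a tracial von Neumann algebra $(Q,\tau)$. Then*
$$
\|x-\tau(x)1\|_2\le 14\max\big(\|[a,x]\|_2,\|[b,x]\|_2\big)\qquad(x\in Q).
$$
*In particular, every von Neumann subalgebra of $Q$ containing $a$ and $b$ is a factor.*

*Proof.* Identify $L^2(Q)$ with $\ell^2(F)$, where $F$ is the free group on the basis. We may assume $\tau(x)=0$ and $\|x\|_2=1$. Let $\varepsilon$ be the maximum on the right. The probability measure $m(Y)=\sum_{g\in Y}|x(g)|^2$ on $F\setminus\{e\}$ satisfies
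$$
|m(cYc^{-1})-m(Y)|\le2\|c^*xc-x\|_2\le2\varepsilon\qquad(c=a^{\pm1},b^{\pm1}).
$$
Let $X$ be the set of reduced words beginning with $a^{\pm1}$. The sets $X$ and $aXa^{-1}$ cover $F\setminus\{e\}$, so $1\le2m(X)+2\varepsilon$. The sets $X$, $bXb^{-1}$ and $b^{-1}Xb$ are disjoint, so $3m(X)-4\varepsilon\le1$. Together these give $1\le14\varepsilon$. ∎

The second lemma is Connes' $2\times2$ matrix trick [C]; compare [P2, Lemma 2.12]. Let $\alpha$ be a trace-preserving action on a tracial von Neumann algebra $(Q,\tau)$. For a family of unitaries $u=(u_t)$ in $Q$, put
$$
Q^u=\{x\in Q: u_t\alpha_t(x)u_t^*=x\text{ for all }t\}.
$$

**Lemma 4.** *Suppose that $Q^u$ and $Q^{u'}$ are factors. If the system*
$$
u_t\,\alpha_t(\xi)=\xi\,u_t'\qquad(t\in\mathbb R)
$$
*has a nonzero solution $\xi\in L^2(Q)$, then it has a unitary solution in $Q$.*

*Proof.* Let $\xi=x|\xi|$ be the polar decomposition. By its uniqueness, the partial isometry $x\in Q$ is also a nonzero solution.

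Let $P\subset M_2(Q)$ be the algebra fixed by all the automorphisms $\operatorname{Ad}(\operatorname{diag}(u_t,u_t'))\circ(\mathrm{id}\otimes\alpha_t)$. It contains $e_{11}$ and $e_{22}$. Its diagonal corners are $Q^u$ and $Q^{u'}$, and its $(1,2)$ corner is the space of solutions in $Q$. A central element of $P$ is therefore diagonal with scalar entries. These entries are equal because it commutes with $xe_{12}$.

So $P$ is a finite factor. The projections $e_{11}$ and $e_{22}$ have the same trace, and hence are equivalent in $P$. The $(1,2)$ entry of a partial isometry from $e_{22}$ to $e_{11}$ in $P$ is a unitary solution. ∎

## 3. Proof of Theorem 2

Put $M=\Phi(H)$. By Lemma 3, the algebras $M$, $M^\alpha$ and $\Phi(H')$ are factors. In particular, $\psi$ preserves the trace. Since both $\alpha_t$ and $\operatorname{Ad}(u_t)\circ\alpha_t$ are actions on the factor $M$,
$$
u_s\,\alpha_s(u_t)\in\mathbb T\,u_{s+t}\qquad(s,t\in\mathbb R).\tag{2}
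$$

Let $N=\Phi(H\oplus H)$, and write $H_1=H\oplus0$ and $H_2=0\oplus H$. Identify $M$ with $\Phi(H_1)\subset N$, and extend $\alpha_t$ to $N$ as $\Phi(\pi_t\oplus\pi_t)$.

Choose a free basis of $\Phi(H')$ with two members fixed by $\alpha'$. Its image under $\psi$ is a free basis of $M$ with two members $a,b\in M^u$. By (F3), $M$ and $\Phi(H_2)$ are free and generate $N$. Adjoining a free basis of $\Phi(H_2)$ therefore gives a free basis of $N$ containing $a,b$. So Lemma 3 applies to $a,b$ in $N$. In particular, $M^u$ and $N^u$ are factors.

### Step 1. A small rotation keeps $u$ uniformly correlated with itself.

For $n\ge1$, let $\varphi=90^\circ/n$ and
$$
\theta=\Phi\begin{pmatrix}\cos\varphi&-\sin\varphi\\ \sin\varphi&\cos\varphi\end{pmatrix}\in\operatorname{Aut}(N).
$$
Then $\theta$ commutes with $\alpha$, and $\theta^n(M)=\Phi(H_2)$. By (F2), $\theta$ tends strongly to the identity on $L^2(N)$ as $n\to\infty$. Fix $n$ such that $\|\theta(c)-c\|_2\le1/56$ for $c=a,b$.

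Put $w_t=u_t\theta(u_t)^*$. We claim that
$$
\tau(w_t)\ge\tfrac12\qquad(t\in\mathbb R).\tag{3}
$$
For $c=a,b$ we have $cu_t=u_t\alpha_t(c)$, and hence
$$
c\,w_t-w_t\,\theta(c)=u_t\,\alpha_t\big(c-\theta(c)\big)\,\theta(u_t)^*.
$$
Thus $\|[c,w_t]\|_2\le2\|c-\theta(c)\|_2\le1/28$. Lemma 3 gives $\|w_t-\tau(w_t)1\|_2\le1/2$. As $w_t$ is unitary, $|\tau(w_t)|\ge1/2$.

Let $u_t^{(k)}$ be the component of $u_t\in\mathcal F(H_1)$ of tensor degree $k$. The compression of the rotation to $H_1$ is the scalar $\cos\varphi$, so (F2) gives
$$
\tau(w_t)=\langle u_t,\theta(u_t)\rangle=\sum_{k\ge0}(\cos\varphi)^k\,\|u_t^{(k)}\|^2\ge0.
$$
This proves (3).

### Step 2. There is a unitary intertwining $u$ with its free copy $\theta^n(u)$.

Define unitaries on $L^2(N)$ by $S_t\xi=u_t\alpha_t(\xi)\theta(u_t)^*$. The scalars in (2) cancel, so $S_sS_t=S_{s+t}$. The orbit of $1$ is $\{w_t:t\in\mathbb R\}$. The unique vector of least norm in its closed convex hull is fixed by every $S_t$, and is nonzero by (3).

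Both $N^u$ and $N^{\theta(u)}=\theta(N^u)$ are factors. Lemma 4 therefore gives a unitary $y\in N$ with $u_t\alpha_t(y)=y\,\theta(u_t)$ for all $t$. Since $\theta$ commutes with $\alpha$, the unitary $z=y\,\theta(y)\cdots\theta^{n-1}(y)$ satisfies
$$
u_t\,\alpha_t(z)\,\theta^n(u_t)^*=z\qquad(t\in\mathbb R).\tag{4}
$$

### Step 3. The unitaries $W_t\xi=u_t\alpha_t(\xi)$ on $L^2(M)$ have a common eigenvector.

Cutting each tensor after its longest initial string of letters from $H_1$ gives
$$
L^2(N)=\mathcal F(H_1)\otimes\mathcal K,\qquad 
\mathcal K=\mathbb C\Omega\oplus\big((H_2)_{\mathbb C}\otimes\mathcal F(H\oplus H)\big).
$$
In this decomposition, $\ell(h)$ is $\ell(h)\otimes1$ for $h\in H_1$, and $r(h)$ is $1\otimes r(h)|_{\mathcal K}$ for $h\in H_2$. By (F1), left multiplication by $u_t\in\Phi(H_1)$ acts only on the first factor, which is $L^2(M)$. Likewise, right multiplication by $\theta^n(u_t)^*\in\Phi(H_2)$ acts only on the second. By (F2), $\alpha_t$ is the tensor product of its restrictions to the two factors. So (4) reads
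$$
(W_t\otimes V_t)z=z
$$
for certain unitaries $V_t$ on $\mathcal K$.

View $z$ as a nonzero Hilbert–Schmidt operator $T:\overline{\mathcal K}\to L^2(M)$. Then $W_tT=T\overline{V_t}$, so the compact operator $TT^*$ commutes with every $W_t$. Let $E$ be its eigenspace for some nonzero eigenvalue. Then $E$ is invariant under every $W_t$ and has finite dimension $d\ge1$.

By (2), $W_sW_t\in\mathbb T\,W_{s+t}$. Hence $W_sW_t=\omega W_tW_s$ for a scalar $\omega=\omega(s,t)$. Taking determinants on $E$ gives $\omega^d=1$, so $W_s^d$ commutes with $W_t$ for all $s,t$. Since $W_s\in\mathbb T\,W_{s/d}^{\,d}$, all the $W_t$ commute. They therefore have a common eigenvector $0\ne\xi\in E$:
$$
u_t\,\alpha_t(\xi)=\lambda_t\,\xi,\qquad\lambda_t\in\mathbb T.
$$

### Conclusion.

Apply Lemma 4 in $M$ with $u'_t=\lambda_t1$. Both $M^u$ and $M^{u'}=M^\alpha$ are factors, so there is a unitary $v\in M$ with $u_t\alpha_t(v)=\lambda_tv$ for all $t$. This is the required formula. It gives
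$$
\operatorname{Ad}(u_t)\circ\alpha_t=\operatorname{Ad}(v)\circ\alpha_t\circ\operatorname{Ad}(v^*),
$$
so by (1), $\operatorname{Ad}(v^*)\circ\psi$ conjugates $\alpha'$ to $\alpha$. ∎

## 4. Proof of Theorem 1

The hypotheses give $\pi^{\oplus\infty}\cong\pi$, $\mathbf 1\oplus\pi\cong\pi$ and $\pi\otimes\pi\cong\pi$. By (F2), the unitary representation defined by $\alpha$ on $L^2(\Phi(H))$ is therefore
$$
\bigoplus_{k\ge0}\pi_{\mathbb C}^{\otimes k}\cong\pi_{\mathbb C}.
$$
Regarded as a real representation, this is $\pi\oplus\pi\cong\pi$. The same statements hold for $\pi'$.

**(i) ⇒ (ii).** Both $\pi$ and $\pi'$ have infinite-dimensional spaces of fixed vectors. By Theorem 2, $\alpha$ and $\alpha'$ are conjugate. A conjugacy preserves the trace, so it intertwines the representations on the $L^2$ spaces. Hence $\pi\cong\pi'$, which gives (ii).

**(ii) ⇒ (i).** Condition (ii) says that $\pi\cong\pi'$. If $V$ is an orthogonal equivalence, then $\Phi(V)$ conjugates the two actions.

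**(ii) ⇔ (iii).** A mixing representation has no nonzero fixed vectors. So $\pi_1^{\oplus\infty}$ is the restriction of $\pi$ to the orthogonal complement of its fixed vectors, and similarly for $\pi'$. Thus (ii) is equivalent to $\pi_1^{\oplus\infty}\cong(\pi_1')^{\oplus\infty}$.

Each of these two representations is equivalent, over $\mathbb R$, to its own complexification. They are therefore orthogonally equivalent exactly when their complexifications are unitarily equivalent. Both have uniformly infinite multiplicity, so by the spectral theorem this happens exactly when (iii) holds. ∎

Mixing was used only in the last equivalence, and only to exclude fixed vectors of $\pi_1$ and $\pi_1'$.
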